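\documentclass[10pt]{iopart}
\usepackage{iopams}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title[Entanglement and laser light under loss]{Quantum lithography, parameter estimation and the exact value of entanglement under loss}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Entangled $N$-photon states improve both the precision of phase estimation and the resolution of lithography. We determine what this entanglement is worth when each photon arrives with probability $\eta<1$. One laser pulse that delivers $\eta N/(1-\eta)+O(N^{5/6})$ photons to a suitable receiver reproduces every $N$-photon experiment, with any entanglement, feedback and detection. The reproduction is exact for all values of the phase at once, apart from a flagged failure of probability $O(N^{-1/6})$, and the constant $\eta/(1-\eta)$ is optimal. Earlier simulations at this cost hold only to first order about a known phase. We also determine, for every $N$ and to within a factor $16\sqrt N$, the largest amplitude that sub-Rayleigh fringes can have in any photoresist.
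\end{abstract}

\bigskip

\noindent
Entangled light can outperform a laser in two ways. With $N$ photons it can measure a phase with an error of order $1/N$, and it can write fringes that are $N$ times finer than the Rayleigh limit (Boto {\em et al}., 2000). Kok, Braunstein and Dowling (2004) traced both effects to the same $N$-photon interference. They also observed that this interference disappears when photons go missing. Every detector and every photoresist misses photons, so one would like to know how much of the advantage remains for the best possible state.

Here we answer this question for both tasks at once. If each photon arrives with probability $\eta$, then asymptotically anything that can be done with $N$ entangled photons can be done exactly with a laser that emits $N/(1-\eta)$ photons, and no weaker laser suffices. We first review what is known about estimation under loss, and then construct the simulation. Finally we turn to lithography, where a sharp bound on fringe amplitudes shows that the simulation is optimal.

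\section{Parameter estimation with loss}

Let light of wave number $k$ be displaced over a distance $x$ relative to a detector, and put $\varphi=kx$. A photon then evolves by $U_\varphi=e^{-i\varphi K}$, where $K=k_x/k$ has eigenvalues $\kappa\in[-1,1]$. We allow any finite set of modes, and none of our constants depends on this set. For two counter-propagating beams, or the two arms of an interferometer, $K=\pm1$ and the relative phase is $2\varphi$. With loss the evolution becomes
\begin{equation}\label{channel}
 {\cal E}_\varphi(\rho)=\eta\,U_\varphi\rho U_\varphi^\dagger+(1-\eta)\,{\rm tr}(\rho)\,|{\rm vac}\rangle\langle{\rm vac}|\; ,
\end{equation}
where $0<\eta<1$. Throughout we write
\begin{equation}
 r=\frac{\eta}{1-\eta}\; ,\qquad V=rN\; .
\end{equation}

An {\em $N$-photon strategy} uses ${\cal E}_\varphi$ a total of $N$ times. Before, between and after these uses it applies arbitrary $\varphi$-independent operations to the photon and a noiseless memory. We call its final state $\rho_\varphi$. This covers multiple passes, feedback and error correction. Sending $N$ indistinguishable photons through a lossy interferometer is the special case of a symmetric input state (Demkowicz-Dobrza\'nski {\em et al}., 2015).

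One can ask a local and a global question about such strategies. The local question is how fast $\rho_\varphi$ changes with $\varphi$, and it is settled. The quantum Fisher information obeys
\begin{equation}\label{qfi}
 F_Q\leq 4rN
\end{equation}
(Escher {\em et al}., 2011; Demkowicz-Dobrza\'nski {\em et al}., 2012). This holds for all strategies, and squeezed states attain it asymptotically (Demkowicz-Dobrza\'nski and Maccone, 2014). A corresponding limit holds for the phase variance with a uniform prior (Ko{\l}ody\'nski and Demkowicz-Dobrza\'nski, 2010).

The right-hand side of Eq.~(\ref{qfi}) is the Fisher information of a coherent state with $rN$ photons in the modes $K=\pm1$. The global question is whether this coherent state can {\em replace} the entangled light, that is, whether the entire family $\rho_\varphi$ can be produced from it without knowledge of $\varphi$. An inequality between Fisher informations does not imply this. The closest earlier result is the quantum simulation method (Matsumoto, 2010; Ko{\l}ody\'nski and Demkowicz-Dobrza\'nski, 2013), which replaces each use of the channel by a fixed operation on a program state. It gives the constant in Eq.~(\ref{qfi}), but matches ${\cal E}_\varphi$ only to first order about a chosen phase.

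Simulations that hold for all phases are known in other settings. The programmable gate of Vidal {\em et al}.\ (2002) applies a two-mode phase with probability $1/2$, using one program photon. It therefore simulates the two-mode channel when $\eta\leq1/2$, at the larger cost of $2\eta N$ photons. Shimeno {\em et al}.\ (2026) simulate full-rank channels from a program state, and show that $N$ unitary gates need of order $N^2$ copies of such a state. The channel (\ref{channel}) is neither of full rank nor unitary. For copies of a state rather than uses of a channel, Marvian (2022) showed that the asymptotic cost of approximate preparation is the Fisher information.

\section{The role of entanglement under loss}

The global question has a positive answer. From here on $C$ denotes a positive constant that depends only on $\eta$ and may change from one occurrence to the next.

\medskip\noindent
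{\bf Theorem 1.} {\em Fix $0<\eta<1$. For all sufficiently large $N$ there are a coherent state, with at most $rN+CN^{5/6}$ photons on average in modes with $|K|\leq1$, and a $\varphi$-independent device with the following property. Given the coherent state displaced by $\varphi$, the device stands in for the $N$ successive uses of ${\cal E}_\varphi$ and then reports success or failure. For every strategy and every real $\varphi$, it fails with the same probability $\epsilon\leq CN^{-1/6}$, and on success the final state of the strategy is exactly $\rho_\varphi$.

Conversely, any coherent state in modes with $|K|\leq 1$ that permits this with $\epsilon\leq1/2$ contains at least $rN-C\sqrt N\ln N$ photons on average.}
\medskip

A coherent state stays coherent under loss, so a laser behind the same loss must emit $N/(1-\eta)$ photons to leading order. We construct the device in this section and prove the converse in Section~\ref{dose}.

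\subsection{The laser pulse as a program}

Put $\delta=N^{-1/6}$ and $\mu=(1+2\delta)V$. The pulse consists of two beams with $K=\pm1$ and $\mu/2$ photons each, and a weak third beam of $\ln N$ photons whose amplitude is flat on $|\kappa|<1/2$. The device measures the photon number of the third beam. It fails if there are no photons, which happens with probability $1/N$, and otherwise it keeps one.

Decomposing the first two beams by their photon-number difference $n$ gives $\sum_n\sqrt{p_n}\,e^{-i\varphi n}|n\rangle$. The vectors $|n\rangle$ are orthonormal and independent of $\varphi$, and
\begin{equation}\label{gen}
 \sum_n p_ne^{tn}=e^{\mu(\cosh t-1)}\; .
\end{equation}
Together with the kept photon, the device thus holds a register in the state
\begin{equation}\label{register}
 \int dy\,\sqrt{g(y)}\,e^{-i\varphi y}|y\rangle\; ,\qquad g(y)=p_{[y]}\; ,
\end{equation}
where $[y]$ is the integer nearest to $y$.

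Shifting such a register by an amount $\kappa$ that is controlled by a photon transfers the phase $e^{-i\varphi\kappa}$ to that photon (Vidal {\em et al}., 2002; {\AA}berg, 2014). The difficulty is that the shift also leaves a record of $\kappa$ in the register. Avoiding this record reduces to the following classical problem.

Let $Z_1,\ldots,Z_N$ be independent bits with $\Pr(Z_i=1)=\eta$, where $Z_i=1$ means that photon $i$ arrives. A {\em rule} chooses each eigenvalue $\kappa_i$ as a function of $Z_1,\ldots,Z_{i-1}$. The {\em history} $h$ lists the symbol $*$ for each photon that arrives, and the value $\kappa_i$ for each photon that is lost. Define
\begin{equation}
 m=\sum_iZ_i\; ,\qquad S=\sum_iZ_i\kappa_i\; ,\qquad \Lambda=\sum_i(1-Z_i)\kappa_i\; .
\end{equation}
The history determines $m$ and $\Lambda$, but not $S$. Suppose that we can assign to every complete history a function $q_h\geq0$ such that
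\begin{equation}\label{cond}
 \int q_h(y)\,dy=w\quad\mbox{and}\quad \Ex\,q_h(y-S)\leq g(y)
\end{equation}
for all $y$ and all rules, with $w$ independent of $h$. We claim that the register then simulates every strategy exactly, with success probability $w$.

To see this, set $Q_h=q_h$ for complete histories. For shorter histories define recursively
\begin{equation}\label{bellman}
 Q_h(y)=\max_\kappa\,[\,\eta\,Q_{h*}(y-\kappa)+(1-\eta)\,Q_{h\kappa}(y)\,]\; .
\end{equation}
By backward induction, the function $Q_\emptyset(y)$ of the empty history is the maximum of $\Ex\,q_h(y-S)$ over all rules. Hence $Q_\emptyset\leq g$. Introduce the unnormalized vectors
\begin{equation}
 |\chi_h\rangle=\int dy\,\sqrt{Q_h(y)}\,e^{-i\varphi y}|y\rangle\; .
\end{equation}
The device first applies the filter $\sqrt{Q_\emptyset/g}$, which turns the register into $|\chi_\emptyset\rangle$. When it receives a photon after the history $h$, it applies the Kraus operators
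\begin{eqnarray}
 A_*|y\rangle|\kappa\rangle&=&\sqrt{\eta\,Q_{h*}(y-\kappa)/Q_h(y)}\;|y-\kappa\rangle|\kappa\rangle\; ,\nonumber\\
 A_{\kappa'}|y\rangle|\kappa\rangle&=&\langle\kappa'|\kappa\rangle\sqrt{(1-\eta)\,Q_{h\kappa}(y)/Q_h(y)}\;|y\rangle|{\rm vac}\rangle\; .
\end{eqnarray}
Here $|\kappa\rangle$ runs over an eigenbasis of $K$, with degeneracy labels suppressed, and $0/0=0$. By Eq.~(\ref{bellman}) we have $\sum A^\dagger A\leq1$, and the remaining outcome is declared a failure. For any photon state $|\psi\rangle$,
\begin{eqnarray}
 A_*|\chi_h\rangle|\psi\rangle&=&|\chi_{h*}\rangle\otimes\sqrt\eta\,U_\varphi|\psi\rangle\; ,\nonumber\\
 A_\kappa|\chi_h\rangle|\psi\rangle&=&|\chi_{h\kappa}\rangle\otimes\sqrt{1-\eta}\,|{\rm vac}\rangle\langle\kappa|\psi\rangle\; .
\end{eqnarray}
The photon therefore undergoes the Kraus operators of ${\cal E}_\varphi$. By linearity, the register stays unentangled with the photon and the memory in every history. At the end $\langle\chi_h|\chi_h\rangle=w$ for all $h$, so discarding the register and summing over histories leaves $w\rho_\varphi$. This proves the claim.

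It remains to satisfy Eq.~(\ref{cond}) with $w\geq1-C\delta$. We will use the lost photons to estimate $S$, and add noise so that the estimation error is distributed almost as $g$. Since Eq.~(\ref{cond}) must hold at every $y$, we need to control exponentially rare errors as well as typical ones.

\subsection{An inequality for hyperbolic functions}

Let $\tau$ be a positive random variable with finitely many values, and let $\beta>0$ be the unique solution of
\begin{equation}\label{beta}
 \Ex\ln\sinh\beta\tau=\ln r+\Ex\ln\sinh\tau\; .
\end{equation}
We will show that $\beta\leq1+r$ and
\begin{equation}\label{hyp}
 F\equiv\Ex\ln\frac{\sinh[(1+\beta)\tau]}{(1+r)\sinh\tau}\;\leq\; r\,\Ex(\cosh\tau-1)\; .
\end{equation}

First suppose $r\geq1$. Then $\beta\geq1$, and $\sinh\beta\tau\geq\beta\sinh\tau$ gives $\beta\leq r$. With $\sigma(x)=x^{-1}\sinh x$, Eq.~(\ref{beta}) reads $r=\beta e^d$, where $d=\Ex\ln[\sigma(\beta\tau)/\sigma(\tau)]$. Convexity of the exponential gives
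\begin{equation}
 \ln(1+r)\geq\ln(1+\beta)+\frac{\beta d}{1+\beta}\; .
\end{equation}
Combining this with the addition formula for $\sinh$, we find
\begin{equation}
\fl F\leq\Ex\left[\frac{\beta\ln\sigma(\tau)+\ln\sigma(\beta\tau)}{1+\beta}+\ln\frac{\beta\tau\coth\tau+\beta\tau\coth\beta\tau}{1+\beta}\right] .
\end{equation}
Since $\ln\sigma(x)\leq x^2/6$ and $x\coth x\leq1+x^2/3$, the two terms are at most $\beta\tau^2/6$ and $\beta\tau^2/3$. Hence $F\leq r\,\Ex\tau^2/2$, which implies Eq.~(\ref{hyp}).

Now suppose $r<1$. Then $\beta<1$, the function $s(\tau)=\sinh\beta\tau/\sinh\tau$ is decreasing, and $\Ex\ln(s/r)=0$. For any constant $s>0$ and $t\geq0$,
\begin{equation}\label{deriv}
\fl \frac{d}{dt}\ln\left[s\cosh t+\sqrt{1+s^2\sinh^2t}\right]=\frac{s\sinh t}{\sqrt{1+s^2\sinh^2t}}\leq s\sinh t\; .
\end{equation}
For $s=s(\tau)$ and $t=\tau$ the bracket equals $\sinh[(1+\beta)\tau]/\sinh\tau$. Integrating from $0$ to $\tau$ therefore gives
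\begin{equation}
\fl F\leq\Ex f_\tau(\ln s)-\ln(1+r)\; ,\qquad f_\tau(x)=\ln(1+e^x)+e^x(\cosh\tau-1)\; .
\end{equation}
The function $f_\tau$ is convex, so $f_\tau(\ln s)-f_\tau(\ln r)\leq b(\tau)\ln(s/r)$, where
\begin{equation}
 b(\tau)=f'_\tau(\ln s)=\beta\,\sigma(\beta\tau)\,\tau\coth\tau-\frac{s^2}{1+s}\; .
\end{equation}
Now $b$ increases with $\tau$ while $\ln(s/r)$ decreases. Their covariance is therefore not positive, and $\Ex[b\ln(s/r)]\leq0$. Thus $F\leq\Ex f_\tau(\ln r)-\ln(1+r)$, which is Eq.~(\ref{hyp}).

\subsection{What the lost photons reveal}

The tails of a distribution of the form (\ref{gen}) are governed by
\begin{equation}
 \Omega_\mu(y)=\sup_t\,[\,ty-\mu(\cosh t-1)\,]\; .
\end{equation}
We will construct an estimate $\hat S\in[-N,N]$, depending only on the history, such that for every rule and every $y\geq0$
\begin{equation}\label{tail}
 \Pr\left(|S-\hat S|\geq y+1+r\right)\leq12N^2e^{-\Omega_V(y)}\; .
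\end{equation}

Let $D$ be the event that $m$ and $\ell=\lfloor\Lambda\rfloor$ take given values. There are at most $6N^2$ such events, and we set $\hat S=0$ on any that cannot occur. For each of the others define
\begin{equation}
 \Psi(u)=\ln\max_{\rm rules}\Ex\left[e^{uS}1_D\right] .
\end{equation}
Take $t>0>t'$, and choose $\lambda$ such that $\lambda t+(1-\lambda)t'=0$. Let $\tau$ equal $t$ with probability $\lambda$ and $|t'|$ otherwise, and let $\beta$ solve Eq.~(\ref{beta}). For $u\in\{t,t'\}$ put $e^{\alpha(u)}=\sinh\beta u/(r\sinh u)$. Then for all $|\kappa|\leq1$
\begin{equation}
\fl \eta\,e^{\alpha(u)+u\kappa}+(1-\eta)\,e^{-\beta u\kappa}\leq M(u)\equiv\frac{\sinh[(1+\beta)u]}{(1+r)\sinh u}\; ,
\end{equation}
because the left-hand side is convex in $\kappa$ and equals $M(u)$ at both $\kappa=1$ and $\kappa=-1$. Conditioning on one photon at a time gives $\Ex\exp[uS+\alpha(u)m-\beta u\Lambda]\leq M(u)^N$ for every rule. Therefore
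\begin{equation}
 \Psi(u)\leq N\ln M(u)-\alpha(u)m+\beta u\ell+\beta|u|\; .
\end{equation}

We average this over $u=t,t'$ with weights $\lambda$ and $1-\lambda$. The term in $m$ vanishes by Eq.~(\ref{beta}), the term in $\ell$ vanishes by the choice of $\lambda$, and the average of $\ln M$ is $F$. By Eq.~(\ref{hyp}), the function
\begin{equation}
 H(u)=\Psi(u)-V(\cosh u-1)-(1+r)|u|
\end{equation}
satisfies $\lambda H(t)+(1-\lambda)H(t')\leq0$. Equivalently, $H(t)/t\leq H(t')/t'$. This holds for all $t>0>t'$, so some number $\hat S$ lies between the two sets of ratios, and $H(u)\leq\hat Su$ for all $u\neq0$.

Markov's inequality, optimized over $u$, now bounds each of the two tails on $D$ by $e^{-\Omega_V(y)}$. Summing over $D$ gives Eq.~(\ref{tail}). Finally, moving $\hat S$ to the nearest point of $[-N,N]$ can only reduce $|S-\hat S|$.

\subsection{Typical histories}

For typical histories we use the simpler estimate $r\Lambda$. It corresponds to the rephasing of the lost photons that underlies Eq.~(\ref{qfi}). Let $\gamma_v$ be the centred Gaussian density with variance $v$, and put
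\begin{equation}
\fl v(h)=\delta V+\frac{r}{1-\eta}\sum_i(1-Z_i)(1-\kappa_i^2)\; ,\qquad V'=(1+\delta)V\; .
\end{equation}
We will show that, for every rule and all $|y|\leq N^{4/5}$,
\begin{equation}\label{bulk}
 \Ex\,\gamma_{v(h)}(y-S+r\Lambda)\leq(1+C\delta)\,e^{C|y|^3/N^2}\,\gamma_{V'}(y)\; .
\end{equation}

The left-hand side is the density of $G_0+\xi_1+\cdots+\xi_N$. Here $\xi_i=\kappa_i$ if photon $i$ arrives, and $\xi_i=-r\kappa_i+G_i$ if it is lost. The $G_i$ are fresh centred Gaussian variables, with variance $\delta V$ for $i=0$ and $r(1-\kappa_i^2)/(1-\eta)$ otherwise. Conditioned on the past, $\xi_i$ has mean zero and variance $r$, {\em whatever the value of $\kappa_i$}. We can therefore use Lindeberg's method, and replace the $\xi_i$ by Gaussian variables one at a time.

For $\zeta=\theta+i\omega$ with $|\theta|\leq1$, Taylor's theorem gives
\begin{equation}
 \left|\Ex\left(e^{\zeta\xi_i}\,|\,{\rm past}\right)-e^{r\zeta^2/2}\right|\leq C|\zeta|^3\; .
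\end{equation}
In particular $\Ex(e^{\theta\xi_i}|{\rm past})\leq\exp(r\theta^2/2+C|\theta|^3)$. The telescoping sum of the $N$ replacements then yields
\begin{equation}
\fl \left|\Ex\,e^{\zeta(\xi_1+\cdots+\xi_N)}-e^{V\zeta^2/2}\right|\leq C|\zeta|^3\,e^{V\theta^2/2+CN|\theta|^3}\sum_{l=0}^{N-1}e^{-lr\omega^2/2}\; .
\end{equation}
We multiply by $\Ex\,e^{\zeta G_0}=e^{\delta V\zeta^2/2}$ and invert the Laplace transform along the line $\theta=y/V'$. The density then differs from $\gamma_{V'}(y)$ by at most
\begin{equation}
\fl C\,e^{-y^2/(2V')+CN|\theta|^3}\sum_{l=0}^{N-1}\int d\omega\,(|\theta|^3+|\omega|^3)\,e^{-(\delta V+lr)\omega^2/2}\; .
\end{equation}
The sum of integrals is at most $C[\sqrt N|\theta|^3+1/(\delta N)]$. The relative error is therefore at most $Ce^{CN|\theta|^3}(N|\theta|^3+N^{-1/3})$, which proves Eq.~(\ref{bulk}).

\subsection{Completing the simulation}

We first need lower bounds on $g$. We invert Eq.~(\ref{gen}) on the contour through the saddle point $\mu\sinh t=n$. With $W=\sqrt{\mu^2+n^2}$, this gives
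\begin{equation}
\fl p_n=e^{-\Omega_\mu(n)}\int_{-\pi}^{\pi}\frac{d\omega}{2\pi}\,e^{W(\cos\omega-1)+in(\sin\omega-\omega)}=\frac{e^{-\Omega_\mu(n)}}{\sqrt{2\pi W}}\left[1+O(N^{-1/2})\right] .
\end{equation}
The last step is Laplace's method. It is uniform in $n$ because $|n(\sin\omega-\omega)|\leq W|\omega|^3/6$. Using $\Omega_\mu(n)\leq n^2/(2\mu)$ and $\mu-V'=\delta V$, we obtain
\begin{equation}\label{g1}
 g(y)\geq(1-C\delta)\,e^{\delta y^2/(CN)}\,\gamma_{V'}(y)\qquad(|y|\leq N^{4/5})\; .
\end{equation}
Furthermore, $|\partial_y\Omega_\mu|\leq|y|/\mu$ and $\partial_\mu\Omega_\mu=1-\sqrt{1+y^2/\mu^2}$. For $0\leq a\leq|y|\leq3N$ these imply
\begin{equation}\label{g2}
 e^{-\Omega_V(|y|-a)}\leq C\sqrt N\,g(y)\exp\left(\frac{a|y|}{V}-\frac{\delta y^2}{CN}\right) .
\end{equation}

Now put $R=N^{5/8}$, and call a history {\em regular} if $|\hat S-r\Lambda|\leq R$. For a regular history, let $q_h(y)$ be $\gamma_{v(h)}(y+r\Lambda)$, restricted to $|y+r\Lambda|\leq R$ and rescaled to have integral $w$. Since $\delta V\leq v(h)\leq CN$, the rescaling factor is at most $w(1+\delta)$, and $q_h\leq w$ for large $N$. For an irregular history, let $q_h(y)=w$ on $|y+\hat S|\leq1/2$ and zero elsewhere. In both cases $q_h(y-S)$ vanishes for $|y|>3N$. We bound the two contributions to $\Ex\,q_h(y-S)/[wg(y)]$ separately.

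Consider the regular histories. For $|y|\leq N^{4/5}$ we have $|y|/N\ll\delta$, so the exponential in Eq.~(\ref{g1}) dominates the one in Eq.~(\ref{bulk}). The contribution is then at most $1+C\delta$. For $|y|>N^{4/5}$, a nonzero $q_h(y-S)$ requires $|S-\hat S|\geq|y|-2R$. We apply Eq.~(\ref{tail}), followed by Eq.~(\ref{g2}) with $a=3R$. Since $\delta|y|\geq N^{19/30}\gg R$, the contribution is at most $CN^{5/2}\exp(-N^{13/30}/C)$.

Next consider the irregular histories. For $|y|\geq N^{3/5}$, the same two inequalities with $a=2+r$ bound the contribution by $CN^{5/2}\exp(-N^{1/30}/C)$. For $|y|<N^{3/5}$ we use that these histories are rare. In each of them, either $|S-\hat S|$ or $|S-r\Lambda|$ exceeds $R/2$. The first event is controlled by Eq.~(\ref{tail}). The second is controlled by Azuma's inequality, because $S-r\Lambda$ is a sum of bounded martingale differences. Their total probability is at most $CN^2\exp(-N^{1/4}/C)$. This is negligible compared with $g(y)$, which in this range is at least $\exp(-CN^{1/5})$.

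Altogether, $\Ex\,q_h(y-S)\leq w(1+C\delta)g(y)$ for all $y$ and all rules. The choice $w=1/(1+C\delta)$ satisfies Eq.~(\ref{cond}). The pulse contains $\mu+\ln N$ photons and the device succeeds with probability $(1-1/N)w$, which proves the first part of Theorem~1.

\medskip

For parameter estimation, this means that the full distribution of any estimator can be obtained from laser light, at every true value of the phase. If we restart with a fresh pulse after each failure, the expected number of photons is still $rN+O(N^{5/6})$. The risk is then identical to that of the entangled strategy, for every prior and every cost function.

\section{Quantum lithography}

In lithography, the gain in resolution is known to come at a cost in exposure. Tsang (2007) showed this for Noon states and jointly Gaussian states, and later proved that coherent light maximizes the local multiphoton absorption rate (Tsang, 2008). Kothe {\em et al}.\ (2011) also found the trade-off very unfavourable. Classical light can imitate Noon fringes if a low efficiency is accepted (Resch {\em et al}., 2007). Most recently, Wildfeuer (2026) used Eq.~(\ref{qfi}) to limit the width of full-contrast fringes under loss. We now treat arbitrary patterns, states and resists.

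\subsection{The pattern on a lossy resist}

Consider an element of the resist at position $x$. It captures light through a linear coupling $T$ on the one-photon space, and responds to the captured light in an arbitrary way. Suppose that no incident photon is captured with probability greater than $\eta$. Then $T/\sqrt\eta$ is a contraction, so the element acts as a uniform loss followed by a measurement. The probability that it is exposed is therefore
\begin{equation}
 P(\varphi)={\rm tr}(E\rho_\varphi)\; ,\qquad 0\leq E\leq1\; .
\end{equation}
This includes $N$-photon absorbers, as well as saturating and threshold resists.

By Theorem~1, laser light and a suitable receiver produce the pattern $(1-\epsilon)P(\varphi)$. The exactness is essential here. The fringes of a Noon state have an amplitude of order $\eta^N$, and even a very small additive error could erase them.

\subsection{The amplitude of sub-Rayleigh fringes}

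The pattern is a finite sum of exponentials in $\varphi$. Let $P_j$ be the coefficient of $e^{2ij\varphi}$. An ordinary standing wave has $j=1$, and a fringe with $j>1$ beats the Rayleigh limit by a factor $j$.

\medskip\noindent
{\bf Theorem 2.} {\em For every $N$, every strategy, every resist and every $j>0$,
\begin{equation}\label{contrast}
\fl |P_j|\leq B_j\equiv\inf_{t\geq0}\,c(t)^Ne^{-jt}\; ,\qquad c(t)=\eta\cosh t+\sqrt{(1-\eta)^2+\eta^2\sinh^2t}\; .
\end{equation}
If $N-j$ is a non-negative even integer, there are a two-mode state and a resist with $|P_j|\geq B_j/(16\sqrt N)$.}
\medskip

To prove the upper bound, we extend the rephasing behind Eq.~(\ref{qfi}) to complex phases. Purify the strategy, and let each lost photon be stored, without its phase shift, in its own environment register. The final vector $|\Phi(z)\rangle$ is an entire function of the phase $z$, and so is $P(z)=\langle\Phi(\bar z)|E|\Phi(z)\rangle$.

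Take $z=\varphi+it/2$ with real $t\neq0$, and define $\beta$ by $\sinh\beta t=r\sinh t$. Let $\Gamma$ apply $e^{-\beta tK/2}$ to every lost photon. It commutes with the operations of the strategy and with $E$, so
\begin{equation}
 |P(z)|\leq\|\Gamma^{-1}\Phi(\bar z)\|\;\|\Gamma\Phi(z)\|\; .
\end{equation}
Each use of the channel multiplies either squared norm by at most
\begin{equation}
 \max_{|\kappa|\leq1}\left[\eta e^{t\kappa}+(1-\eta)e^{-\beta t\kappa}\right]=c(t)\; .
\end{equation}
Hence $|P(\varphi\pm it/2)|\leq c(t)^N$. The coefficient of $e^{2ij\varphi}$ in $P(\varphi-it/2)$ is $P_je^{jt}$, and a Fourier coefficient cannot exceed the supremum of the function. This proves Eq.~(\ref{contrast}).

For the lower bound, write $N=2n+j$ and let two counter-propagating beams $a$ and $b$ be in the state
\begin{equation}\label{mm}
 \frac{1}{\sqrt2}\left(e^{-ij\varphi}|n+j,n\rangle+e^{ij\varphi}|n,n+j\rangle\right) .
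\end{equation}
These states were used for lithography by Kok {\em et al}.\ (2001). Their behaviour under loss was studied by Huver {\em et al}.\ (2008) and, with parity detection, by Jiang {\em et al}.\ (2012). Let the resist absorb each photon of the local mode $\hat e=(\hat a+\hat b)/\sqrt2$ with probability $\eta$, and let it be exposed when the number absorbed is odd. Then
\begin{equation}
 P=\frac12-\frac12\left\langle(1-2\eta)^{\hat e^\dagger\hat e}\right\rangle .
\end{equation}
This operator replaces $\hat a^\dagger$ by $(1-\eta)\hat a^\dagger-\eta\hat b^\dagger$, and likewise with $a$ and $b$ interchanged. The binomial theorem gives
\begin{equation}
\fl 4|P_j|=\sum_{l}{n+j\choose l}{n\choose l}(1-\eta)^{2l}\eta^{N-2l}=\Pr(L=L')\; ,
\end{equation}
where $L$ and $L'$ are independent binomial variables with $n+j$ and $n$ trials and success probability $1-\eta$. For $j=N$ this equals $\eta^N=B_N$.

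For $j<N$, the infimum in Eq.~(\ref{contrast}) is attained at a stationary point $t>0$. Put $u=(ce^{-t}-\eta)/(1-\eta)$, which is positive and has $du/dt<0$. The identity $(c-\eta e^t)(c-\eta e^{-t})=(1-\eta)^2$ shows that
\begin{equation}
\fl \Ex\,u^{L-L'}=[\eta+(1-\eta)u]^{n+j}\,[\eta+(1-\eta)/u]^n=c(t)^Ne^{-jt}\; .
\end{equation}
At the optimal $t$ we therefore have $\Pr(L=L')=B_j\Pr_u(L=L')$, where $\Pr_u$ is the distribution reweighted by $u^{L-L'}$. Stationarity means that $L-L'$ has mean zero under $\Pr_u$.

Under this distribution, $L+(n-L')$ is a sum of $N$ independent bits with mean $n$. When such a sum has an integer mean, the mean is its most likely value (Darroch, 1964). By Chebyshev's inequality, at least three quarters of the probability lies within $\sqrt N$ of the mean, a range that contains at most $3\sqrt N$ integers. Thus $\Pr_u(L=L')\geq1/(4\sqrt N)$, which completes the proof.

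Since $\ln c(t)=rt^2/2+O(t^4)$, we have
\begin{equation}\label{small}
 \ln B_j=-\frac{j^2}{2rN}+O(j^4/N^3)\; .
\end{equation}
At fixed loss, fringes whose amplitude is at least an inverse power of $N$ can therefore beat the Rayleigh limit by a factor of order $\sqrt{N\ln N}$, and by no more.

\subsection{The smallest laser dose}\label{dose}

We can now prove the converse in Theorem~1. In fact it holds for a single pattern, even if the pulse and the receiver are tailored to it. Take the pattern of the state (\ref{mm}) with $j=N^{3/4}+O(1)$. Suppose that a coherent state $|\alpha\rangle$ with $\nu$ photons, in modes with $|K|\leq1$, yields $(1-\epsilon)P(\varphi)$ as the probability of some outcome, with $\epsilon\leq1/2$.

Let $\hat K$ be the sum of $K$ over all photons. At $z=\varphi-it/2$, the analytic continuation of this probability is bounded in modulus by
\begin{equation}
 \|e^{t\hat K/2}\alpha\|\;\|e^{-t\hat K/2}\alpha\|\leq e^{\nu(\cosh t-1)}\; .
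\end{equation}
Comparing Fourier coefficients as before gives
\begin{equation}
 \frac{B_j}{32\sqrt N}\leq e^{\nu(\cosh t-1)-jt}\; .
\end{equation}
We choose $t=j/V$ and use Eq.~(\ref{small}) to find
\begin{equation}
 \nu\,\frac{j^2}{2V^2}\left[1+O(N^{-1/2})\right]\geq\frac{j^2}{2V}-O(\ln N)\; .
\end{equation}
Hence $\nu\geq rN-C\sqrt N\ln N$, as claimed.

Parameter estimation leads to the same constant, and shows that a fluctuating laser intensity would not improve Theorem~1. Any mixture of coherent states with mean photon number $\nu$ has $F_Q\leq4\nu$. The Fisher information cannot increase under the simulation, so $4\nu\geq(1-\epsilon)F_Q(\rho_\varphi)$. A strategy that attains Eq.~(\ref{qfi}) asymptotically then forces $\nu\geq[1-\epsilon-o(1)]\,rN$.

\section{Conclusions}

The connection between quantum lithography and parameter estimation survives loss in a precise form. At any fixed transmission $\eta<1$, entanglement is asymptotically worth a factor $1/(1-\eta)$ in the number of photons, in both tasks. A laser pulse that is brighter by this factor reproduces every pattern and every estimator exactly, and in each task there are experiments that no weaker pulse can reproduce.

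This is a statement about the information carried by the light. The receiver in Theorem~1 is a general quantum operation that uses the optical phase of the laser as a reference, and we do not claim that it corresponds to an existing material. The theorem is also asymptotic, and our estimates take effect only at very large $N$, whereas Theorem~2 holds for all $N$. The true order of the overhead, which lies below $N^{5/6}$ or at it, and the extension to unequal losses and to two-dimensional patterns remain open.

\section*{References}

\begin{harvard}
 \item[] {\AA}berg J 2014 {\it Phys.\ Rev.\ Lett.} {\bf 113} 150402
 \item[] Boto A N, Kok P, Abrams D S, Braunstein S L, Williams C P and Dowling J P 2000 {\it Phys.\ Rev.\ Lett.} {\bf 85} 2733
 \item[] Darroch J N 1964 {\it Ann.\ Math.\ Statist.} {\bf 35} 1317
 \item[] Demkowicz-Dobrza\'nski R, Jarzyna M and Ko{\l}ody\'nski J 2015 {\it Prog.\ Opt.} {\bf 60} 345
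 \item[] Demkowicz-Dobrza\'nski R, Ko{\l}ody\'nski J and Gu\c{t}\u{a} M 2012 {\it Nat.\ Commun.} {\bf 3} 1063
 \item[] Demkowicz-Dobrza\'nski R and Maccone L 2014 {\it Phys.\ Rev.\ Lett.} {\bf 113} 250801
 \item[] Escher B M, de Matos Filho R L and Davidovich L 2011 {\it Nat.\ Phys.} {\bf 7} 406
 \item[] Huver S D, Wildfeuer C F and Dowling J P 2008 {\it Phys.\ Rev.\ A} {\bf 78} 063828
 \item[] Jiang K, Brignac C J, Weng Y, Kim M B, Lee H and Dowling J P 2012 {\it Phys.\ Rev.\ A} {\bf 86} 013826
 \item[] Kok P, Boto A N, Abrams D S, Williams C P, Braunstein S L and Dowling J P 2001 {\it Phys.\ Rev.\ A} {\bf 63} 063407
 \item[] Kok P, Braunstein S L and Dowling J P 2004 {\it J.\ Opt.\ B} {\bf 6} S811
 \item[] Ko{\l}ody\'nski J and Demkowicz-Dobrza\'nski R 2010 {\it Phys.\ Rev.\ A} {\bf 82} 053804
 \item[] Ko{\l}ody\'nski J and Demkowicz-Dobrza\'nski R 2013 {\it New J.\ Phys.} {\bf 15} 073043
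 \item[] Kothe C, Bj\"ork G, Inoue S and Bourennane M 2011 {\it New J.\ Phys.} {\bf 13} 043028
 \item[] Marvian I 2022 {\it Phys.\ Rev.\ Lett.} {\bf 129} 190502
 \item[] Matsumoto K 2010 arXiv:1006.0300
 \item[] Resch K J, Pregnell K L, Prevedel R, Gilchrist A, Pryde G J, O'Brien J L and White A G 2007 {\it Phys.\ Rev.\ Lett.} {\bf 98} 223601
 \item[] Shimeno H, Shiraishi N and Takagi R 2026 arXiv:2612.44550
 \item[] Tsang M 2007 {\it Phys.\ Rev.\ A} {\bf 75} 043813
 \item[] Tsang M 2008 {\it Phys.\ Rev.\ Lett.} {\bf 101} 033602
 \item[] Vidal G, Masanes L and Cirac J I 2002 {\it Phys.\ Rev.\ Lett.} {\bf 88} 047905
 \item[] Wildfeuer C F 2026 arXiv:2612.49108
\end{harvard}

\end{document}
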